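\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\sphd}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathbf F}
\newcommand{\UWDC}{\mathcal U_{\rm WDC}}
\newcommand{\UPR}{\mathcal U_{\rm PR}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A direct construction of normal cycles for unions of WDC sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
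We give a short proof of Pokorn\'y's theorem that compact $\UWDC$ sets admit
normal cycles, and hence curvature measures. It assumes no earlier result on WDC
sets and needs neither Monge--Amp\`ere functions nor the theorem of Ewald, Larman
and Rogers. We also give a short proof of his characterisation of $\UWDC$ sets in
$\R^2$.
\end{abstract}

\maketitle

\section{Introduction}

Curvature measures of a singular set can be defined as soon as the set has a
normal cycle. They are available for sets of positive reach (\cite{Fe59}), for
their locally finite unions of class $\UPR$ (\cite{RZ01}), for subanalytic sets
(\cite{Fu94}) and for WDC sets (\cite{PR13}, \cite{FPR17}). Pokorn\'y \cite{P19}
added the class $\UWDC$ to this list. His two main theorems state that compact
$\UWDC$ sets admit normal cycles (\cite[Theorem~3.6]{P19}) and describe these sets
in the plane (\cite[Theorem~4.13]{P19}).

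The existence proof in \cite{P19} uses an explicit local contraction and two
substantial earlier theorems. One is the existence theorem for WDC sets
(\cite{PR13}). It depends on Fu's theory of Monge--Amp\`ere functions and, through
\cite{PZ07}, on the work of Ewald, Larman and Rogers \cite{ELR70}. The other says
that WDC sets in general position have a WDC intersection (\cite{FPR17}), and it
requires a sharpening of \cite{ELR70}. Recently Cohen-Steiner and Commaret
\cite{CC26} found another approach to WDC sets, which combines Monge--Amp\`ere
currents with persistent homology; for unions they refer to \cite{P19}.

The purpose of this note is to prove both theorems of \cite{P19} from standard
facts alone. Three changes shorten the existence proof.
\begin{itemize}
\item We localise by repeated bisection instead of by generic balls. Only
halfspaces then have to be put in general position, and \cite{FPR17} is not needed.
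\item General position of halfspaces follows from one packing argument
(Lemma~\ref{L:packing}), in which no caps occur.
\item The normal cycle of a WDC set is obtained as a limit of smooth cycles, and
its defining identity is read off from the Poincar\'e--Hopf theorem.
\end{itemize}
A reader who accepts the known facts on a single WDC set needs only
Section~\ref{S:unions}. Like \cite{RZ01} and \cite{P19}, we use
inclusion--exclusion, and the construction of a cycle from the gradient of an aura
is an idea of Fu \cite{Fu94}. Other borrowed ideas are credited where they appear.

The paper is arranged as follows. Section~\ref{S:prel} fixes the notation and lists
the results we quote. In Section~\ref{S:nc} we construct the normal cycle
(Theorem~\ref{T:main}). Section~\ref{S:plane}, which is independent of
Section~\ref{S:nc}, contains the planar characterisation (Theorem~\ref{T:plane}).
The kinematic formula and the planar applications in \cite{P19} are not discussed.

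\section{Preliminaries}\label{S:prel}

\subsection{Notation and basic definitions}
We write $H_{v,t}=\{x\in\R^d:x\cdot v\le t\}$. ``Almost every halfspace'' refers to
the product measure on the pairs $(v,t)\in\sphd\times\R$. Lebesgue measure is
denoted by $\vol$, and $\deg(X,V)$ is the Brouwer degree at $0$ of a vector field
$X$ on a bounded open set $V$.

For a locally Lipschitz function $f$, let $\partial f$ be its Clarke
subdifferential (see \cite[Chapter~2]{C83}). It is locally bounded, has convex
values and a closed graph, and contains $0$ at a minimum. It is the usual
subdifferential if $f$ is convex. We have
$\partial(f\pm g)\subset\partial f\pm\partial g$, and the subdifferential of a
finite maximum lies in the convex hull of those of the active functions. By the
mean value theorem, $f(y)-f(x)=\xi\cdot(y-x)$ for some $\xi\in\partial f(z)$ with
$z$ strictly between $x$ and $y$.

Throughout, $f_k$ is the convolution of $f$ with a fixed sequence of nonnegative
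mollifiers supported in the balls $B(0,1/k)$. Since $\nabla f_k$ is an average of
nearby gradients of $f$,
\begin{equation}\label{E:moll}
\text{if $x_k\to x$, then all cluster points of $\nabla f_k(x_k)$ lie in
$\partial f(x)$.}
\end{equation}

A compact subset of $\R^d$ is an \emph{ENR} if it is a retract of a neighbourhood.
It then has an Euler characteristic $\chi$, which is the same in singular and in
\v Cech theory. If $A$, $B$ and $A\cap B$ are compact ENRs, then so is $A\cup B$
(\cite[IV.6.1]{B67}), and the Mayer--Vietoris sequence gives
\begin{equation}\label{E:chi}
\chi(A\cup B)=\chi(A)+\chi(B)-\chi(A\cap B).
\end{equation}
The Poincar\'e--Hopf theorem (\cite[\S6]{M65}) says that
$\deg(X,\operatorname{int}D)=\chi(D)$ if $D$ is a compact smooth domain and $X$
points outwards along $\partial D$.

\subsection{Legendrian and normal cycles}
We orient $\sphd$ as the boundary of the unit ball and put $\pi_1(x,n)=n$ and
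$\alpha=n\cdot dx$ on $\R^d\times\sphd$. An integral $(d-1)$-current $T$ in
$\R^d\times\sphd$ is a \emph{Legendrian cycle} if $\partial T=0$ and
$T(\alpha\wedge\omega)=0$ for all forms $\omega$. It \emph{touches} $H_{v,t}$ if
$(x,-v)\in\spt T$ for some $x$ with $x\cdot v=t$.

\begin{definition}[\cite{Fu94}, \cite{PR13}]
A Legendrian cycle $T$ is a \emph{normal cycle} of a compact set $M$ if, for almost
every $(v,t)$, it does not touch $H_{v,t}$, the set $M\cap H_{v,t}$ is an ENR, and
\begin{equation}\label{E:nc}
\langle T,\pi_1,-v\rangle(H_{v,t}\times\sphd)=\chi(M\cap H_{v,t}).
\end{equation}
\end{definition}

We have added the ENR requirement so that $\chi$ is unambiguous; this only makes
the existence theorem stronger.

Two facts about the flat norm $\F$ will be used (\cite[4.2.17 and \S4.3]{Fe69}).
First, a sequence of integral cycles with bounded masses and supports in a fixed
compact set has a subsequence that $\F$-converges to an integral cycle. Second,
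slices of integral currents satisfy
\begin{equation}\label{E:slice}
\int_{\sphd}\F(\langle S,\pi_1,w\rangle)\,dw\le C_d\,\F(S).
\end{equation}

\subsection{Delta convex functions and WDC sets}
A function on $\R^d$ is \emph{DC} if it is a difference of two convex functions.
Sums, maxima and minima of finitely many DC functions are DC. We also need the
mixing lemma (\cite[Lemma~4.8]{VZ89}), only on the line and only in
Section~\ref{S:plane}: a continuous function which agrees at each point with one of
finitely many given DC functions is DC.

An \emph{aura} for a compact set $A$ is a DC function $f\colon\R^d\to[0,\infty)$
with $A=f^{-1}(0)$ for which there are no $x_i\to x\in A$ and
$\xi_i\in\partial f(x_i)$ with $f(x_i)>0$ and $\xi_i\to0$. Equivalently, $A$ has a
bounded open neighbourhood $U$ such that, for some $c>0$,
\begin{equation}\label{E:aura}
|\xi|\ge c\quad\text{whenever }x\in\overline U\setminus A\text{ and }
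\xi\in\partial f(x).
\end{equation}
A compact set is \emph{WDC} if it has an aura. For instance, the distance function
of a nonempty compact convex set is an aura for it.

\begin{definition}[\cite{P19}]\label{D:UWDC}
A set $M\subset\R^d$ is $\UWDC$ if near each of its points it coincides with a
finite union $M_1\cup\dots\cup M_m$ in which $M_I=\bigcap_{i\in I}M_i$ is WDC for
every nonempty $I\subset\{1,\dots,m\}$.
\end{definition}

\section{$\UWDC$ sets and their normal cycles}\label{S:nc}

\subsection{Tangent halfspaces}
The first lemma is usually derived from the cap covering theorem of \cite{ELR70}
(cf.\ \cite{PZ07} and \cite[Section~3]{FPR17}). From \cite{ELR70} we keep only the
idea of packing Macbeath regions and comparing those that overlap.

\begin{lem}\label{L:packing}
If $K,L\subset\R^n$ are compact and convex, then
\[
Z=\{x-y:\ x\in K,\ y\in L,\ x+y\in\partial(K+L)\}
\]
has Lebesgue measure zero.
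\end{lem}

\begin{proof}
If $S=K+L$ has no interior, then $Z$ lies in a hyperplane. Otherwise we may assume
that $0$ is an interior point of $S$. Fix $0<\eps<\frac12$, put $\lambda=1-\eps$,
and for $z\in\partial S$ define
\[
S_z=S-\lambda z,\qquad E_z=S_z\cap(-S_z),\qquad R_z=\lambda z+\tfrac13E_z\subset S.
\]
Let $\ell$ be a linear form with $\ell(z)=\max_S\ell=1$. Then $|\ell|\le\eps$ on
$E_z$, so $\ell>1-2\eps$ on $R_z$, and $R_z$ misses $(1-2\eps)S$. Since
$S_z\supset\eps S$, the volumes of the sets $R_z$ are bounded away from zero. Hence
there is a finite maximal disjoint family $R_{z_1},\dots,R_{z_m}$, and its total
volume is at most $2n\eps\vol(S)$. Write $z_i=x_i+y_i$ with $x_i\in K$ and
$y_i\in L$.

Now let $x\in K$, $y\in L$ and $w=x+y\in\partial S$. By maximality,
$\lambda w+\frac b3=\lambda z_i+\frac a3$ for some $i$, some $b\in E_w$ and some
$a\in E_{z_i}$. Convexity gives
\[
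\tfrac23S_w\subset S_w-\tfrac b3=S_{z_i}-\tfrac a3\subset\tfrac43S_{z_i},
\]
that is, $S_w\subset2S_{z_i}$. The mixed sums $x+y_i$ and $x_i+y$ belong to $S$,
and $\lambda S\subset S$. Therefore
\[
\lambda(x-x_i)=\lambda(x+y_i)-\lambda z_i\in S_{z_i},\qquad
\lambda(x_i-x)=\lambda(x_i+y)-\lambda w\in S_w .
\]
Both vectors lie in $2S_{z_i}$, so $x-x_i\in4E_{z_i}$. In the same way
$y-y_i\in4E_{z_i}$. Thus $Z$ is covered by the sets $x_i-y_i+8E_{z_i}$, whose total
volume is at most $24^n\cdot2n\eps\vol(S)$. Let $\eps\to0$.
\end{proof}

Let $f$ be an aura for $A$. We call $H_{v,t}$ \emph{tangent} to $f$ if
$-sv\in\partial f(x)$ for some $s>0$ and some $x\in A$ with $x\cdot v=t$. The next
lemma and its deduction, by the duality of \cite{PZ07}, follow
\cite[Section~7]{PR13} as corrected in \cite[Section~2]{PRZ19}.

\begin{lem}\label{L:cut}
Almost every halfspace is not tangent to $f$. If $H=H_{v,t}$ is not tangent to $f$,
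then $G(x)=f(x)+\max(0,x\cdot v-t)$ is an aura for $A\cap H$.
\end{lem}

\begin{proof}
Write $f=g-h$ with $g,h$ convex. Let $K\subset\R^{d+1}$ be the convex hull of the
compact set $\{(p,p\cdot x-g(x)):x\in A,\ p\in\partial g(x)\}$, and define $L$ from
$h$ in the same way. Take $x\in A$ and $\xi=p-q\in\partial f(x)$, where
$p\in\partial g(x)$ and $q\in\partial h(x)$. By the subgradient inequality, the
points $(p,p\cdot x-g(x))$ and $(q,q\cdot x-h(x))$ maximise the linear form with
coefficients $(x,-1)$ on $K$ and on $L$, respectively. Their sum therefore lies in
$\partial(K+L)$, and their difference $(\xi,\xi\cdot x)$ lies in the null set $Z$
of Lemma~\ref{L:packing}.

For $x\in A$ the set $\partial f(x)$ is convex and contains $0$. So if $H_{v,t}$ is
tangent, then $-s(v,t)\in Z$ for all small $s>0$. The map $(s,v,t)\mapsto-s(v,t)$
is a diffeomorphism of $(0,\infty)\times\sphd\times\R$ onto an open subset of
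$\R^{d+1}$, and the first assertion follows from Fubini's theorem.

If $G$ is not an aura, there are $x_i\to x\in A\cap H$ with $G(x_i)>0$ and
$\xi_i+s_iv\to0$. Here $\xi_i\in\partial f(x_i)$ and $s_i\in[0,1]$, with $s_i=0$ if
$x_i\cdot v<t$ and $s_i=1$ if $x_i\cdot v>t$. We may assume $s_i\to s$. If $s>0$,
then $x\cdot v=t$ and $-sv\in\partial f(x)$, so $H$ is tangent. If $s=0$, then
eventually $x_i\in H$, so $f(x_i)>0$, while $\xi_i\to0$. This contradicts
\eqref{E:aura}.
\end{proof}

\subsection{WDC sets}
The flow in the following proof is the usual one; compare
\cite[Lemma~3.1]{PRZ19}.

\begin{lem}\label{L:degree}
Let $G$ be an aura for $B$, and let $V\supset B$ be a bounded open set such that
$0\notin\partial G(x)$ for $x\in\overline V\setminus B$. Then $B$ is an ENR, and
$\deg(\nabla G_k,V)=\chi(B)$ for all large $k$.
\end{lem}

\begin{proof}
By \eqref{E:aura} and compactness, the convex sets $\partial G(x)$,
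$x\in\overline V\setminus B$, stay at a positive distance from $0$. Separating them
from $0$ and using a partition of unity, we obtain a bounded smooth vector field
$X$ on $V\setminus B$ with $X(x)\cdot\xi\le-1$ for all $\xi\in\partial G(x)$.

Choose $\eta>0$ with $G>2\eta$ on $\partial V$, and put $W=\{x\in V:G(x)<2\eta\}$.
Along the flow of $X$ the function $G$ decreases at rate at least $1$. Hence the
trajectory of $x\in W$ stays in $W$ and reaches $B$ within time $G(x)$; we stop it
there. The resulting map $W\times[0,2\eta]\to W$ is continuous. Before $B$ is
reached, this is continuous dependence on initial data. At the remaining points it
follows because the length of a trajectory after it passes $y$ is at most
$G(y)\sup|X|$. So $B$ is a retract of $W$.

For large $k$ we have $|G_k-G|<\eta/2$ on $\overline V$. By \eqref{E:moll} we also
have $\nabla G_k\ne0$ on $\overline V\cap\{G\ge\eta/2\}$, and $X\cdot\nabla G_k<0$
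on $\overline V\cap\{\eta/2\le G\le3\eta/2\}$. Thus $D=\{x\in V:G_k(x)\le\eta\}$ is
a compact smooth domain with $B\subset D\subset W$, and it contains all zeros of
$\nabla G_k$ in $\overline V$. The flow does not leave $D$, so it deformation
retracts $D$ onto $B$. By the Poincar\'e--Hopf theorem,
$\deg(\nabla G_k,V)=\chi(D)=\chi(B)$.
\end{proof}

\begin{prop}[{\cite[Theorem~1.2]{PR13}}]\label{P:WDC}
Every WDC set $A$ admits a normal cycle.
\end{prop}

\begin{proof}
Let $f=g-h$ be an aura for $A$, with $g,h$ convex, and take $U$ and $c$ from
\eqref{E:aura}. Let $\Gamma_k\subset\R^d\times\R^d$ be the graph of $\nabla f_k$
over $U$.

\emph{Step 1: the areas of the $\Gamma_k$ are bounded.}
Put $Q=D^2f_k$ and $R=I+D^2g_k+D^2h_k$. Since $I\le R$ and $-R\le Q\le R$, the
complex matrix $R^{-1/2}(I+iQ)R^{-1/2}$ has norm at most $2$. The area element of
$\Gamma_k$ therefore satisfies
\[
\sqrt{\det(I+Q^2)}=|\det(I+iQ)|\le2^d\det R .
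\]
Now $R$ is the derivative of the injective map $\id+\nabla g_k+\nabla h_k$, which
sends $U$ into a ball independent of $k$. So $\int_U\det R$ is bounded.

\emph{Step 2: the cycle.}
By the coarea formula, Fatou's lemma and Sard's theorem, some $r\in(0,c)$ is a
regular value of every $|\nabla f_k|$ and satisfies
\[
\liminf_{k\to\infty}\Ha^{d-1}\bigl(\{(x,\xi)\in\Gamma_k:|\xi|=r\}\bigr)<\infty .
\]
Replacing $f$ by $f/r$, we assume $r=1<c$. By \eqref{E:moll} and \eqref{E:aura},
for large $k$ we have $|\nabla f_k|>1$ on $\partial U$, and
$\Omega_k=\{x\in U:|\nabla f_k(x)|\le1\}$ lies in any prescribed neighbourhood of
$A$. In particular $\Omega_k$ is a compact smooth domain, and
\[
T_k=(\id,\nabla f_k)_\#(\partial\Omega_k)
\]
is an integral cycle in $\overline U\times\sphd$. Passing to a subsequence, we may
assume that the masses of the $T_k$ are bounded and that
$\sum_k\F(T_k-T)<\infty$ for some integral cycle $T$.

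On $\spt T_k$ the form $\alpha$ restricts to $df_k$. Hence
$T_k(\alpha\wedge\omega)=-T_k(f_k\,d\omega)$, which tends to $0$ because
$\sup_{\Omega_k}|f_k|\to0$. So $T$ is Legendrian. By \eqref{E:moll}, every
$(x,n)\in\spt T$ has $x\in A$ and $n\in\partial f(x)$. Thus $T$ touches only
halfspaces that are tangent to $f$.

\emph{Step 3: the identity \eqref{E:nc}.}
For almost every $v$ the slices $\langle T_k,\pi_1,-v\rangle$ converge to
$\langle T,\pi_1,-v\rangle$, by \eqref{E:slice}, and $-v$ is a regular value of all
the maps $\nabla f_k\colon\partial\Omega_k\to\sphd$. At a point of
$\partial\Omega_k$, the matrix $D^2f_k$ sends vectors pointing out of $\Omega_k$ to
vectors pointing out of the unit ball. The Jacobian of the boundary map therefore
has the sign of $\det D^2f_k$, and for these $v$
\begin{equation}\label{E:sum}
\langle T_k,\pi_1,-v\rangle
=\sum_{x\in U,\ \nabla f_k(x)=-v}\sgn\det D^2f_k(x)\;\delta_{(x,-v)} ,
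\end{equation}
where none of the determinants vanishes.

Fix such a $v$ and a $t$ for which $H=H_{v,t}$ is not tangent to $f$. By
Lemma~\ref{L:cut} this covers almost all $(v,t)$. Since $c>1$, we have
$-v\notin\partial f(x)$ on $\overline U\cap\partial H$. By compactness the same
holds on a slab $\Sigma=\{x\in\overline U:|x\cdot v-t|\le\delta\}$ with $\delta>0$.
Hence $\nabla f_k\ne-v$ on $\Sigma$ for large $k$. With
$V=\{x\in U:x\cdot v<t+\delta\}$, formula \eqref{E:sum} gives
\[
\langle T_k,\pi_1,-v\rangle(H\times\sphd)=\deg(\nabla f_k+v,V).
\]

Let $G$ be the aura for $A\cap H$ from Lemma~\ref{L:cut}. Then
$0\notin\partial G(x)$ for $x\in\overline V\setminus(A\cap H)$. Indeed, if
$x\notin A$ this follows from $c>1$, and otherwise $x\in\Sigma$ and
$\partial G(x)=\partial f(x)+v$. Moreover $\nabla G_k=\nabla f_k+\sigma_kv$, where
$0\le\sigma_k\le1$ and, for large $k$, $\sigma_k=1$ on $\{x\cdot v=t+\delta\}$. So
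the linear homotopy between $\nabla G_k$ and $\nabla f_k+v$ has no zero on
$\partial V$. By Lemma~\ref{L:degree}, $A\cap H$ is an ENR and, for large $k$,
\[
\langle T_k,\pi_1,-v\rangle(H\times\sphd)=\deg(\nabla G_k,V)=\chi(A\cap H).
\]
These slices vanish over $\Sigma$. We may thus replace the indicator function of
$H$ by a smooth function and let $k\to\infty$, which gives \eqref{E:nc}.
\end{proof}

\subsection{Unions}\label{S:unions}

\begin{lem}\label{L:glue}
Let $A_1,\dots,A_m$ be compact sets. If $\bigcap_{i\in I}A_i$ admits a normal cycle
for every nonempty $I$, then so does $A_1\cup\dots\cup A_m$.
\end{lem}

\begin{proof}
For $m=2$, add normal cycles of $A_1$ and $A_2$ and subtract one of $A_1\cap A_2$.
The result is a Legendrian cycle which almost no halfspace touches. Applying
\eqref{E:chi} to $A_1\cap H_{v,t}$ and $A_2\cap H_{v,t}$ shows that it is a normal
cycle of the union. The general case follows by induction, since
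$(\bigcup_{i<m}A_i)\cap A_m=\bigcup_{i<m}(A_i\cap A_m)$.
\end{proof}

\begin{thm}\label{T:main}
Every compact $\UWDC$ set $M\subset\R^d$ admits a normal cycle.
\end{thm}

\begin{proof}
Cover $M$ by finitely many open sets in each of which it has a representation as in
Definition~\ref{D:UWDC}. Let $\A$ be the finite family of all the sets $M_I$ that
occur. Choose $\delta>0$ such that every set of diameter less than $4\delta\sqrt d$
which meets $M$ lies in one member of the cover.

Call a compact convex set $P$ \emph{admissible} if $A\cap P$ is WDC for all
$A\in\A$. By Lemma~\ref{L:cut}, if $P$ is admissible, then so is $P\cap H$ for
almost every halfspace $H$. A large cube is admissible and contains $M$. It is
therefore enough to show that $M\cap P$ admits a normal cycle for every nonempty
admissible $P$. We use induction on $\sum_{j=1}^d\lfloor w_j/\delta\rfloor$, where
$w_j$ is the width of $P$ along the $j$th coordinate axis.

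Suppose that $w_j<4\delta$ for all $j$. Then $M\cap P$ is empty or equals
$\bigcup_i(M_i\cap P)$ for one of the chosen representations. All the sets
$M_I\cap P$ are WDC, so Proposition~\ref{P:WDC} and Lemma~\ref{L:glue} apply.

Suppose that $w_j\ge4\delta$ for some $j$, and let $a$ be the midpoint of the range
of $x_j$ on $P$. Choose a halfspace $H$ close to $\{x_j\le a+\delta/2\}$, and then a
halfspace $H'$ close to $\{x_j\ge a-\delta/2\}$, such that
\[
P\cap H,\qquad P\cap H',\qquad P\cap H\cap H'
\]
are admissible. If the approximations are close enough, these sets are nonempty,
the first two cover $P$, and all three have $j$th width at most
$w_j/2+\delta\le w_j-\delta$. By induction their intersections with $M$ admit
normal cycles, and Lemma~\ref{L:glue} gives one for $M\cap P$.
\end{proof}

\section{$\UWDC$ sets in the plane}\label{S:plane}

A function on an interval is \emph{DCR} if it is the restriction of a DC function
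on $\R$. A \emph{DC graph} is a rotated graph of a DCR function on a compact,
possibly degenerate, interval. Given $x\in\R^2$ and $v\in\sph^1$, the
\emph{coordinates at $(x,v)$} are the positively oriented Cartesian coordinates
$(s,y)$ with origin $x$ and first basis vector $v$. For $r,u>0$ put
\[
A_r^u=\{(s,y):0\le s<r,\ |y|\le us\},\qquad \Delta_r^u=\overline{A_r^u}.
\]
For functions $L\le U$ on an interval, let $[L,U]=\{(s,y):L(s)\le y\le U(s)\}$. We
call this set a \emph{horn} in $\Delta_r^u$ if $L$ and $U$ are DCR on $[0,r]$ and
$[L,U]\subset\Delta_r^u$.

\begin{definition}[\cite{P19}]
A set $M$ is \emph{of type} $\T^i$ at $x\in\partial M$ in direction $v$ if, in the
coordinates at $(x,v)$ and for some $r,u>0$, the corresponding condition holds:
\begin{enumerate}[label={$(\T^{\arabic*})$}]
\item $M\cap A_r^{2u}=\{0\}$;
\item $M\supset A_r^{2u}$;
\item $\partial M\cap A_r^{2u}$ lies in $A_r^u$ and is the union of the graphs of
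DCR functions $f_1\le\dots\le f_n$ on $[0,r)$ with $(f_i)'_+(0)=0$; moreover,
$[f_i,f_{i+1}]\subset M$ whenever $f_i$ and $f_{i+1}$ agree at some point of
$(0,r)$.
\end{enumerate}
\end{definition}

\begin{lem}[cf.\ {\cite[Lemma~4.10]{P19}}]\label{L:strip}
If $L\le U$ are DCR on $[a,b]$, then $[L,U]$ is WDC. In particular, horns and DC
graphs are WDC.
\end{lem}

\begin{proof}
Extend $L$ and $U$ to DC functions on $\R$, and replace $U$ by $\max(L,U)$. Put
\[
F(s,y)=\max(0,\ y-U(s),\ L(s)-y,\ s-b,\ a-s).
\]
Where $F>0$, at most one of the two terms containing $y$ is active, and at most one
of the last two terms. Each subgradient there has the form
$\xi=\theta(p,\pm1)+(1-\theta)(\pm1,0)$, with $\theta\in[0,1]$ and $|p|$ bounded by
a local Lipschitz constant $\Lambda$ of $L$ and $U$. Hence
$|\xi_1|+(1+\Lambda)|\xi_2|\ge1$, and $F$ is an aura.
\end{proof}

The next lemma is a version of \cite[Lemma~7.8]{PRZ19}, which \cite{P19} quotes.
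We prove it directly. The partial minimisation at the end is in the spirit of
Zaj\'\i\v cek's study of singular points of convex functions \cite{Z79}.

\begin{lem}\label{L:horn}
Let $A\subset\R^2$ be WDC and $0\in A$. If $u>0$ is small enough, and $r>0$ is
small enough depending on $u$, then $A\cap\Delta_r^u$ is $\{0\}$ or a horn in
$\Delta_r^u$.
\end{lem}

\begin{proof}
Let $f=g-h$ be an aura for $A$, with $g,h$ convex, scaled so that \eqref{E:aura}
holds with $c=2$. Let $m\ge0$ be the directional derivative of $f$ at $0$ along
$e_1=(1,0)$. If $m>0$, then $A\cap\Delta_r^u=\{0\}$ for small $u$ and $r$, because
$f$ is locally Lipschitz. Assume $m=0$.

For $z=(s,y)$ and $p\in\partial g(z)$ we have
$g(z)-g(0)\le p\cdot z\le g(2z)-g(z)$. Dividing by $s$ shows that
$p_1\to g'(0;e_1)$ as $s\to0+$ and $y/s\to0$. The same holds for $h$. So for small
$u$ and $r$, every $\xi\in\partial f(z)$ with $z\in\Delta_r^u\setminus A$ has
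$|\xi_1|\le1$, and hence $|\xi_2|\ge1$. We may also assume that $u,r<1$ and
$f(s,0)<us$ for $0<s\le r$.

Fix $s\in(0,r]$ and consider $\varphi=f(s,\cdot)$ on $[-us,us]$. By the mean value
theorem,
\[
|\varphi(y)-\varphi(y')|\ge|y-y'|\quad\text{if $\varphi$ has no zero strictly
between $y$ and $y'$.}
\]
So the zeros of $\varphi$ form an interval. This interval is nonempty, since
otherwise $\varphi$ would be monotone and at most $\varphi(0)-us<0$ at one
endpoint. Thus $A\cap\Delta_r^u=[L,U]$ for some functions $L\le U$ on $[0,r]$, and
\[
f(s,y)\ge\dist\bigl(y,[L(s),U(s)]\bigr)\quad\text{on }\Delta_r^u .
\]
This inequality and the closedness of $A$ show that $L$ and $U$ are continuous.

Suppose that $U(s)<us$. At $U(s)$ the function $f(s,\cdot)$ has right derivative at
least $1$ and left derivative at most $0$. As $h$ is convex, the derivative of
$g(s,\cdot)$ jumps there by at least $1$. Its subdifferential therefore contains
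$a$ and $a+\frac12$ for some $a\in\frac12\mathbb Z$, where $|a|$ is at most the
Lipschitz constant of $g$ on $[-2,2]^2$. The functions
\[
\psi_b(s)=\min_{|y|\le1}\bigl(g(s,y)-by\bigr)
\]
are convex on $\R$. For $b=a$ and $b=a+\frac12$ the minimum is attained at
$y=U(s)$, so
\[
U(s)=2\bigl(\psi_a(s)-\psi_{a+1/2}(s)\bigr).
\]
Consequently $U$, extended continuously by constants outside $[0,r]$, agrees at
each point with one of finitely many DC functions. By the mixing lemma it is DC.
The argument for $L$ is symmetric.
\end{proof}

The last part of the proof below uses two ideas from \cite{P19}: counting the
regions enclosed between two graphs, and decomposing a disc into sectors.

\begin{thm}\label{T:plane}
For a compact set $M\subset\R^2$ the following are equivalent:
\begin{enumerate}[label={\rm(\Alph*)}]
\item $M$ is $\UWDC$;
\item $\partial M$ is a finite union of DC graphs, and $\R^2\setminus M$ has
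finitely many components;
\item at every $x\in\partial M$ and in every direction, $M$ is of type $\T^1$,
$\T^2$ or $\T^3$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $M\ne\varnothing$.

(A)$\Rightarrow$(C). Use the coordinates at $(x,v)$. Near $0$ write
$M=\bigcup_iM_i$ as in Definition~\ref{D:UWDC}, and discard the $M_i$ that miss
$0$. By Lemma~\ref{L:horn}, some small triangle $\Delta=\Delta_{r_0}^{u_0}$ meets
each $M_i$ and each $M_i\cap M_j$ in $\{0\}$ or in a horn. So if two of the horns
$M_i\cap\Delta$ share a point other than $0$, their vertical sections meet for
every $s$. Call such horns adjacent. The union of a connected component of this
adjacency graph is the horn $[\min L_i,\max U_i]$, where $[L_i,U_i]$ are its
members. After relabelling, $M\cap\Delta$ thus consists of $0$ and horns
$[L_j,U_j]$ with
\[
L_1\le U_1<L_2\le U_2<\cdots\quad\text{on }(0,r_0].
\]
In the interior of $\Delta$, the set $\partial M$ is the union of the graphs of
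these functions.

Those of the functions with zero derivative at $0$ are consecutive in the list;
call them $f_1,\dots,f_n$. Choose $u>0$ such that $2u$ is smaller than $u_0$ and
than the moduli of the other derivatives at $0$. For small $r$, the graphs of the
$f_i$ over $[0,r)$ lie in $A_r^u$, and the other graphs meet $A_r^{2u}$ only in
$0$. If $n\ge1$, then $M$ is of type $\T^3$. If $n=0$, the connected set
$A_r^{2u}\setminus\{0\}$ misses $\partial M$, and $M$ is of type $\T^1$ or $\T^2$.

(C)$\Rightarrow$(B). For $x\in\partial M$ and $v\in\sph^1$, take $r,u$ from (C) and
consider $\Delta=\Delta_{r/2}^{3u/2}$ in the coordinates at $(x,v)$. In all three
cases $\Delta\cap\partial M$ is a finite union of DC graphs. They divide $\Delta$
into finitely many parts, each of which misses $\partial M$ and is connected or
contained in $M$. So $\Delta$ meets only finitely many components of
$\R^2\setminus M$. By compactness of $\sph^1$ and of $\partial M$, finitely many
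such triangles cover a neighbourhood of $\partial M$. Every component of
$\R^2\setminus M$ meets this neighbourhood, and (B) follows.

(B)$\Rightarrow$(A). Near an interior point, $M$ coincides with a disc. Let
$x\in\partial M$. A DC graph has at most two tangent half-lines at a point, so
$\partial M$ has finitely many tangent directions $v_1,\dots,v_N$ at $x$. Let
$\Delta_j$ be the triangle $\Delta_r^u$ in the coordinates at $(x,v_j)$, with $u$
so small that any two of these triangles meet only in $x$.

Fix $j$. By Lemmas~\ref{L:strip} and~\ref{L:horn}, for small $u$ and $r$ each of
the DC graphs in (B) meets $\Delta_j$ in a subset of $\{x\}$ or in a horn. Such a
horn has no interior, so it is a graph over $[0,r]$. Sorting the values of these
functions, which takes only maxima and minima, we see that
$\partial M\cap\Delta_j$ is the union of the graphs of DCR functions
$f_1\le\dots\le f_n$. Their derivatives at $0$ vanish, because $v_j$ is the only
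tangent direction pointing into $\Delta_j$. Put $f_0(s)=-us$ and $f_{n+1}(s)=us$.
For small $r$ we have $f_0<f_1$ and $f_n<f_{n+1}$ on $(0,r]$.

Let $G_i=[f_i,f_{i+1}]\setminus\partial M$ for $0\le i\le n$. We claim that, after
decreasing $r$, for each $i$ either
\[
G_i\subset M,\qquad\text{or}\qquad
G_i\cap M=\varnothing\ \text{ and }\ f_i<f_{i+1}\text{ on }(0,r].
\]
If $f_i<f_{i+1}$ on some $(0,r]$, this holds because $G_i$ is connected. Otherwise
the points where $f_i=f_{i+1}$ accumulate at $0$. Near $x$ the set $G_i$ then
consists of open regions enclosed between consecutive contact points. Each region
has its boundary in $\partial M$, so it lies in $M$ or is a component of
$\R^2\setminus M$. Only finitely many are of the second kind, and these have
positive distance from $x$. This proves the claim.

It follows that $M\cap\Delta_j$ is a finite union of horns $[f_a,f_b]$, any two of
which meet only in $x$. Each of them either contains a given side of $\Delta_j$
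through $x$ or meets that side only in $x$.

Finally, take a small closed disc centred at $x$. Divide the closure of its part
outside the triangles into finitely many convex sectors. If the disc is small
enough, each sector meets $\partial M$ only in $x$, so it lies in $M$ or meets $M$
only in $x$. Near $x$, the set $M$ is therefore the union of $\{x\}$, the horns
found above, and some of the sectors. All these sets are WDC. The intersection of
any two of them is convex, hence so is the intersection of two or more. All the
intersections are thus WDC, and (A) follows.
\end{proof}

\end{document}
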